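\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{youngtab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{The exact range of the higher Specht basis theorem\\ for generalized coinvariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
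Gillespie and Rhoades found higher Specht bases for the rings $R_{n,k}$, for two-row Garsia--Procesi modules $R_\mu$, and for one family of Griffin's rings $R_{n,k,\mu}$. They conjectured that their construction works for every $R_\mu$. It has since been proved for three-row and hook shapes and disproved for $\mu=(2^5)$.

We determine all shapes and all fields for which the construction works. A single family of polynomials containing the three known constructions is a basis of $R_{n,k,\mu}$ over $\QQ$ if and only if $\mu_4\le1$, and its members are all nonzero if and only if $\mu_5\le 1$. When it is a basis, its index in the integral ring is a product of Gram determinants of Specht modules. The same formula holds, for every $\mu$, for the modified family of Chou and Hanada. We deduce the list of characteristics in which these families are bases. In every other odd characteristic the ring is not a direct sum of Specht modules.
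\end{abstract}

\section{Introduction and Background}

The \defn{Specht modules} are the irreducible representations of $S_n$ over $\QQ$, and they come with natural integral forms. We draw diagrams in French notation, with row $1$ at the bottom. Let $T$ be a filling of $\lambda\vdash n$ by $1,\dots,n$, with row group $R(T)$ and column group $C(T)$. Its \defn{tabloid} $\{T\}$ is the word $w$ in which $w_i$ is the row containing $i$. Let $M^\lambda$ be the free abelian group with the tabloids of shape $\lambda$ as an orthonormal basis. The polytabloids
$$v_T=\sum_{\tau\in C(T)}\sgn(\tau)\,\tau\{T\}$$
with $T$ standard are a basis of the Specht lattice $V^\lambda\subseteq M^\lambda$. We write $G_\lambda$ for their Gram matrix and $V^\lambda_K=V^\lambda\otimes K$. The coefficients of the standard tabloids in the standard polytabloids form a unitriangular matrix. See \cite{James} for these facts.

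A \defn{higher Specht basis} of an $S_n$-module is a basis made up of the standard bases $\{v_T\}$ of a collection of embedded Specht modules. Ariki, Terasoma and Yamada \cite{ATY} constructed one for the coinvariant ring $\QQ[x_1,\dots,x_n]/(e_1,\dots,e_n)$, where $e_j$ is the $j$th elementary symmetric polynomial.

\subsection{Semistandard higher Specht polynomials}

Let $A$ be a filling of $\lambda$ by nonnegative integers, called \defn{labels}, and let $\xx_T^A=\prod_{u\in\lambda}x_{T(u)}^{A(u)}$. Put
$$F_T[A]=\sum_{\tau\in C(T)}\sgn(\tau)\,\tau\Big(\text{the sum of the distinct monomials in the $R(T)$-orbit of }\xx_T^A\Big).$$
This depends only on the multiset of labels in each row of $A$. It is the Young symmetrization of $\xx_T^A$ divided by the order of a stabilizer, as in \cite{Zemel}. The division is harmless over $\QQ$. It is needed in small characteristic, where the constant polynomial would otherwise be $n!$.

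\begin{definition}
Let $S$ be a semistandard tableau whose content $\nu$ is a partition. Its first \defn{strand} starts at the rightmost $1$, with label $0$. From a letter $j$ in row $r$ it moves to the rightmost $j+1$ in the lowest row above $r$ that contains one, and the label increases by one. If there is no such row, it moves to the rightmost $j+1$ in the lowest row that contains one, and the label is unchanged. The later strands are formed in the same way from the unused letters, so the $q$th strand has length $\nu'_q$.

We write $\cw(S)$ for the resulting filling by labels and $d(S)$ for its largest label, and we set $F_T^S=F_T[\cw(S)]$.
\end{definition}

The strands are the standard subwords of Lascoux and Sch\"utzenberger \cite{LS}, and the $F_T^S$ are the polynomials of \cite{GR} up to positive scalars. If $S$ is standard, then $d(S)$ is its number of descents.

\begin{example}\label{ex:2222}
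Here are two tableaux of content $(2,2,2,2)$ and their labels.
$$S=\young(4,24,11233)\qquad \cw(S)=\young(1,12,00001)$$
$$S'=\young(4,33,11224)\qquad \cw(S')=\young(2,11,00001)$$
\end{example}

\subsection{The rings $R_{n,k,\mu}$}

Throughout, $n,k\ge1$ and $\mu$ is a partition with $|\mu|\le n$ and $\ell(\mu)\le k$. Griffin's ideal $I_{n,k,\mu}\subseteq\ZZ[x_1,\dots,x_n]$ is generated by $x_1^k,\dots,x_n^k$ and the elementary symmetric polynomials $e_r(Y)$ in subsets $Y$ of the variables for which
$$r>n-|\mu|+\mu'_1+\dots+\mu'_d-d,\qquad d=n-|Y|.$$
Let $R_{n,k,\mu}$ be the quotient ring, and write $R^K_{n,k,\mu}=R_{n,k,\mu}\otimes K$ for a field $K$. For $\mu=(1^k)$ this is the ring $R_{n,k}$ of Haglund, Rhoades and Shimozono \cite{HRS}. For $|\mu|=n$ it is the Garsia--Procesi module $R_\mu$ \cite{GP}.

We use two facts about these rings. First, $R_{n,k,\mu}$ is a free $\ZZ$-module \cite[Section 2]{GLW}. (It is the integral cohomology of a $\Delta$-Springer variety.) Second, by \cite{Griffin}, the ungraded Frobenius character of $R^\QQ_{n,k,\mu}$ is
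\begin{equation}\label{eq:frob}
\sum_{\substack{\beta_1+\dots+\beta_k=n\\ \beta_j\ge\mu_j}}h_{\beta_1}\cdots h_{\beta_k}\;=:\;\sum_{\lambda\vdash n}c_\lambda s_\lambda .
\end{equation}

\begin{definition}
The family $\B_{n,k,\mu}$ consists of the polynomials
\begin{equation}\label{eq:family}
F_T^S\cdot e_1^{i_1}\cdots e_{n-|\mu|}^{i_{n-|\mu|}},\qquad i_j\ge 0,\quad i_1+\dots+i_{n-|\mu|}<k-d(S),
\end{equation}
where $S$ is semistandard of content $(\mu,1^{n-|\mu|})$ and $T$ is standard of the same shape.
\end{definition}

Gillespie and Rhoades \cite{GR} proved that this family is a basis over $\QQ$ in three cases: for $\mu=(1^k)$, for $\mu\vdash n$ with at most two rows, and for $\mu=(n-1)$. They conjectured the same for all $\mu\vdash n$, and they raised the problem of extending the construction to $R_{n,k,\mu}$.

Chou and Hanada \cite{CH} disproved the conjecture by finding a polynomial $F_T^S=0$ for $\mu=(2^5)$. They proposed a replacement, which we describe as follows.

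\begin{definition}\label{def:adm}
A \defn{chain} in a filling is a sequence of distinct cells whose first label is $0$, and in which the label rises by one at each step to a strictly higher row and is unchanged at every other step. A standard tableau $S$ is \defn{$\mu$-admissible} if the cells containing $1,\dots,|\mu|$ can be partitioned into chains of $\cw(S)$ of lengths $\mu'_1,\mu'_2,\dots$. The family $\C_{n,k,\mu}$ consists of the polynomials \eqref{eq:family} in which $S$ is instead a $\mu$-admissible standard tableau with $n$ cells.
\end{definition}

In \cite{CH} admissibility is expressed through catabolizability. The two descriptions agree by Hanada's theorem \cite{Hanada}, which we will not need. Chou and Hanada conjectured that $\C_{n,k,\mu}$ is always a basis over $\QQ$, and proved this for two-row $\mu$ with $k=2$. Chou, Gillespie and Hanada \cite{CGH} then proved that, for $\mu\vdash n$ a hook or a shape with at most three rows, the two families coincide and are bases. They also used the tableau $S$ of Example \ref{ex:2222} to show that the families differ for $\mu=(2^4)$, and they began a study of when higher Specht polynomials vanish.

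\subsection{Main results}

Our first theorem settles the conjecture of \cite{GR} for each individual shape, in the generality of Griffin's rings.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(a)] The family $\B_{n,k,\mu}$ descends to a higher Specht basis of $R^\QQ_{n,k,\mu}$ if and only if $\mu_4\le1$. In that case $\B_{n,k,\mu}=\C_{n,k,\mu}$.
\item[(b)] The members of $\B_{n,k,\mu}$ are all nonzero polynomials if and only if $\mu_5\le1$.
\end{enumerate}
\end{theorem}

Thus the conjecture holds exactly for the shapes that do not contain $(2,2,2,2)$. This explains why it passed the tests in \cite{GR}, which covered $n\le7$ and $\mu=(3,3,2)$. The second theorem gives the determinant of the basis.

\begin{theorem}\label{thm:index}
For all $n,k,\mu$, the family $\C_{n,k,\mu}$ descends to a basis of a sublattice of $R_{n,k,\mu}$ of index
$$\prod_{\lambda\vdash n}(\det G_\lambda)^{c_\lambda}.$$
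Moreover, $R_{n,k,\mu}$ has a filtration by graded $\ZZ S_n$-submodules whose quotients are the dual Specht lattices $(V^\lambda)^*$, each taken $c_\lambda$ times.
\end{theorem}

The finiteness of the index is the statement conjectured in \cite{CH}. Its value is what we need to pass to positive characteristic. For example, the index is $3^2\cdot6$ for the coinvariant ring with $n=3$, and it is $4\cdot12$ for $R_{(2,2)}$.

\begin{theorem}\label{thm:char}
Let $K$ be a field of characteristic $p>0$, and put $b=n-\max(\mu_1,\lceil n/k\rceil)$. Then $\C_{n,k,\mu}$ descends to a basis of $R^K_{n,k,\mu}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $p$ divides no integer $i$ with $\max(2,\,n-2b+2)\le i\le n$;
\item[(ii)] $p=2$, $n\equiv3\pmod4$, $n\ge7$, $\mu_1=n-2$, and $k=2$ or $\mu_2=2$.
\end{enumerate}
The family $\B_{n,k,\mu}$ descends to a basis if and only if, in addition, $\mu_4\le1$.

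If $p$ is odd and \textup{(i)} fails, then $R^K_{n,k,\mu}$ is not a direct sum of Specht modules, so it has no higher Specht basis at all.
\end{theorem}

For instance, when $2\le k\le n$, the basis of $R_{n,k}$ found in \cite{GR} survives in characteristic $p$ exactly when $p>n$ or $(n,k,p)=(3,2,2)$. The last assertion needs $p$ odd, since the coinvariant ring with $n=2$ is a sum of two trivial modules in characteristic $2$. We do not classify the other higher Specht bases in that characteristic.

\subsection{Outline}

Section \ref{sec:chains} counts the admissible tableaux. Sections \ref{sec:Z}, \ref{sec:ssyt} and \ref{sec:p} prove Theorems \ref{thm:index}, \ref{thm:range} and \ref{thm:char} respectively.

Several ingredients come from earlier work. Unions of chains correspond to the shuffles of descent words of Carlsson and Chou \cite{CC}. The method of testing them in products of coinvariant rings is also used there; see \cite{Hanada,CH} as well. Our count is a form of catabolism written with Demazure operators, in the spirit of \cite{BMP}. The integral basis of Section \ref{sec:Z} is modelled on Murphy's basis of a permutation module \cite{Murphy} and on Allen's bitableau bases \cite{Allen}.

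\section{Counting chains}\label{sec:chains}

Put $L=n+1$ and $g=n$. We encode a row $r\in\{1,\dots,L\}$ and a label $a\ge0$ by the \defn{bead} $(a+1)L-r$. Each nonnegative integer is a bead in exactly one way. A \defn{configuration} is a finite multiset of beads. Its \defn{weight} records the number of beads in each row, and its \defn{row word} lists the rows of its beads in increasing order of the beads. We identify a filling with its configuration, thereby forgetting the order within rows.

A configuration comes from a semistandard filling if and only if
\begin{equation}\label{eq:ss}
\#\{\text{beads in row $r+1$ with label}\le a\}\le\#\{\text{beads in row $r$ with label}<a\}
\end{equation}
for all $r$ and $a$. We then call it \defn{semistandard}. Equivalently, its row word is a lattice word.

Let $t$ be a bead in row $r$ with label $a$. The interval $[t,t+g]$ contains one bead from each row. In decreasing order, these are rows $r+1,\dots,L$ with label $a+1$, followed by rows $1,\dots,r$ with label $a$. Hence the chains of Definition \ref{def:adm} are the configurations $t_1\le\dots\le t_m$ with
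$$t_j-t_{j-1}\le g\quad(1\le j\le m),\qquad t_0=0.$$
A union of chains is a chain, and a chain is determined by its row word. So $S\mapsto\cw(S)$ is a bijection from standard tableaux to semistandard chains, and the letter $j$ corresponds to the $j$th smallest bead.

Write $t\up j$ for the result of adding $L$ to the $j$ largest beads of a configuration $t$. This does not change the row word. Every configuration $t$ is obtained from a unique chain $\bar t$ by applying each $\up j$ a unique number $i_j$ of times. Indeed, $i_j$ is the quotient on dividing by $L$ the gap below the $j$th largest bead, with the last gap measured down to $0$.

\begin{definition}
Let $X(k,\mu)$ be the set of configurations, of any size, that have all labels less than $k$ and contain disjoint chains of lengths $\mu'_1,\mu'_2,\dots$.
\end{definition}

\begin{lemma}\label{lem:index}
A configuration $t$ of size $n$ is a semistandard member of $X(k,\mu)$ if and only if $\bar t=\cw(S)$ for a $\mu$-admissible standard tableau $S$, $i_j=0$ for $j>n-|\mu|$, and $\sum_j i_j<k-d(S)$.
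\end{lemma}

\begin{proof}
Suppose $t$ contains the required chains. If an unused bead is smaller than the largest bead of one of them, insert it in that chain and discard the largest bead. The result is again a chain. Repeating this, we may assume that the chains consist of the $|\mu|$ smallest beads. These beads then form a chain, so $i_j=0$ for $j>n-|\mu|$, and they are also the $|\mu|$ smallest beads of $\bar t$. Conversely, if these $i_j$ vanish, then $t$ and $\bar t$ have the same $|\mu|$ smallest beads.

Finally, $t$ is semistandard exactly when $\bar t=\cw(S)$ for a standard $S$, and the largest label of $t$ is then $d(S)+\sum_j i_j$.
\end{proof}

We use the usual crystal operators on the row word \cite{BS}. Fix $r<L$, replace the letters $r$ and $r+1$ by opening and closing brackets respectively, and match the brackets. \defn{Raising} changes the last unmatched $r+1$ to $r$, which adds $1$ to its bead. \defn{Lowering} changes the first unmatched $r$ to $r+1$, which subtracts $1$ from its bead. The raised bead is the last among its equal copies, and the lowered bead is the first. So both moves preserve the labels and the order of the beads. Orbits under these two moves are called \defn{$r$-strings}.

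\begin{lemma}\label{lem:crystal}
The set $X(k,\mu)$ is closed under raising and lowering.
\end{lemma}

\begin{proof}
Fix disjoint chains of the required lengths. Suppose raising acts on a bead $t$. In the bracket word, the copies of $t$ are immediately preceded by the copies of $t-g$, which are opening brackets. Since a copy of $t$ is unmatched, $t$ has greater multiplicity than $t-g$. Also $t\ne g$, because $g$ lies in row $1$. So some copy of $t$ is either unused, or has a predecessor in its chain (possibly $t_0$) at distance less than $g$. In the second case the last copy of $t$ in that chain has the same property. Adding $1$ to this copy leaves all the chains valid.

If lowering acts on $t$, then $t$ has greater multiplicity than $t+g$. So some copy of $t$ is unused or is not followed in its chain by $t+g$. We may take it to be the first copy in its chain, and subtracting $1$ from it leaves the chains valid.
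\end{proof}

For a set $X$ of configurations, write $\ch X=\sum_{t\in X}y^{\text{weight}(t)}$, a series in $y_1,\dots,y_L$.

\begin{proposition}\label{prop:count}
We have $\ch X(k,\mu)=\prod_{j=1}^k\sum_{a\ge\mu_j}h_a(y_1,\dots,y_L)$. In particular, for $\lambda\vdash n$, exactly $c_\lambda$ members of $X(k,\mu)$ are semistandard of shape $\lambda$.
\end{proposition}

\begin{proof}
We induct on $k$, starting from $k=0$, where the only configuration is empty. Let $X_r$ consist of the members of $X(k,\mu)$ whose beads of label $0$ all lie in rows at most $r$. Thus $X_L=X(k,\mu)$, and $X_{r+1}$ is a union of $r$-strings by Lemma \ref{lem:crystal}.

Beads of label $0$ in row $r+1$ come first in the bracket word, so they are unmatched. The set of unmatched positions is constant along a string. If none of these positions has label $0$, the whole string lies in $X_r$. Otherwise only its fully raised member does. The Demazure operator
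$$\pi_rf=\frac{y_rf-y_{r+1}f|_{y_r\leftrightarrow y_{r+1}}}{y_r-y_{r+1}}$$
fixes the character of a string, and sends the monomial of its fully raised member to that character. Hence $\ch X_{r+1}=\pi_r\ch X_r$.

The beads of a member of $X_1$ lie in $[g,kL-1]$, so each of its $\mu_1$ chains starts at $g$. Remove $\mu_1$ copies of $g$ and subtract $g$ from the other beads. This is a bijection onto the configurations in $[0,(k-1)L]$ that contain disjoint chains of lengths $\mu'_q-1$. These chains cannot use the bead $(k-1)L$, since a chain of length $m \ge 1$ has beads at most $mg<mL$. Deleting all copies of that bead therefore leaves an arbitrary member of $X(k-1,\bar\mu)$, where $\bar\mu=(\mu_2,\mu_3,\dots)$.

The removed beads were originally $g$ and $kL-1$, both in row $1$. Subtracting $g$ permutes the rows cyclically, and $\ch X(k-1,\bar\mu)$ is symmetric by induction. Thus
$$\ch X_1=\Big(\sum_{a\ge\mu_1}y_1^a\Big)\ch X(k-1,\bar\mu).$$
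The $\pi_r$ commute with multiplication by symmetric functions, and $\pi_{L-1}\cdots\pi_1y_1^a=h_a$. This proves the formula.

A set closed under the crystal operators has character $\sum s_{\text{weight}(t)}$, summed over its members with lattice row word. Comparing with \eqref{eq:frob} gives the last statement.
\end{proof}

\section{Higher Specht polynomials over the integers}\label{sec:Z}

Write $R=R_{n,k,\mu}$ and $X=X(k,\mu)$, and let $K$ be any field. Order the configurations of a given size lexicographically, with their beads listed in decreasing order. Thus $u<t$ if the largest bead whose multiplicities differ occurs less often in $u$. This is a well-order. If $u<t$, then $u\cup s<t\cup s$ and $u\up j<t\up j$.

Let $w\in\{1,\dots,L\}^n$ be a word, with stabilizer $S_w\subseteq S_n$. The \defn{$w$-configuration} of $x_1^{a_1}\cdots x_n^{a_n}$ is the multiset of the beads $(a_i+1)L-w_i$. For a configuration $t$ of the same weight as $w$, let $m_{t,w}$ be the sum of the monomials with $w$-configuration $t$. These sums are a basis of the $S_w$-invariant polynomials. With $\bar t$ and $i_j$ as in Section \ref{sec:chains}, put
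$$f_{t,w}=m_{\bar t,w}\,e_1^{i_1}\cdots e_n^{i_n}.$$
We use the same notation in any subset of the variables.

\subsection{Straightening}

\begin{lemma}\label{lem:tri}
The difference $f_{t,w}-m_{t,w}$ is an integer combination of the $m_{u,w}$ with $u<t$.
\end{lemma}

\begin{proof}
Since $\up j$ preserves the order, it suffices to show that $e_jm_{t,w}$ is $m_{t\up j,w}$ plus smaller terms. Each term of the product comes from adding $L$ to $j$ beads of $t$. This increases the sum of the $q$ largest beads by at most $L\min(q,j)$, so the result is at most $t\up j$. If it equals $t\up j$, then the case $q=j$ shows that the altered beads are the $j$ largest beads of the result. So each monomial with configuration $t\up j$ arises exactly once.
\end{proof}

\begin{lemma}\label{lem:functional}
Let $t\in X$ have the same weight as $w$. There is a linear functional $\phi_t$ on $R^K$ with $\phi_t(m_{t,w})=1$ and $\phi_t(m_{u,w})=0$ for all $u<t$.
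\end{lemma}

\begin{proof}
Choose a monomial with $w$-configuration $t$, and choose disjoint chains $\gamma_q\subseteq t$ of lengths $\mu'_q$. Let $B_q$ be the set of variables carrying $\gamma_q$, and let $B_0$ be the set of remaining variables.

Fix $q\ge1$, and let $w_q$ be the restriction of $w$ to $B_q$. By Lemma \ref{lem:tri}, the $f_{u,w_q}$ are a basis of the ring $\Lambda$ of $S_{w_q}$-invariants in $K[B_q]$. Let $\psi_q$ be the functional on $\Lambda$ that takes the coefficient of $f_{\gamma_q,w_q}=m_{\gamma_q,w_q}$. It kills $m_{u,w_q}$ for $u<\gamma_q$. It also kills $e_j(B_q)\Lambda$ for $j\ge1$, because $e_j(B_q)f_{u,w_q}=f_{u\up j,w_q}$ and $u\up j$ is not a chain.

The ring $K[B_q]$ is free over $\Lambda$, with a basis of Artin monomials that includes $1$. Composing with a $\Lambda$-linear projection extends $\psi_q$ to $K[B_q]$ so that it kills the ideal generated by the $e_j(B_q)$. For $x_i\in B_0$, take the functional on $K[x_i]$ that extracts the power of $x_i$ appearing in the chosen monomial. This power is less than $k$. Let $\phi_t$ be the tensor product of all these functionals.

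The polynomial $m_{u,w}$ is a sum of products of orbit sums, one for each way to distribute $u$ among the blocks $B_q$ and the single variables of $B_0$ with the correct weights. A product survives $\phi_t$ only if each piece of $u$ is at least the corresponding piece of $t$. This forces $u\ge t$, and for $u=t$ it forces all the pieces to agree. So $\phi_t$ has the stated values.

It remains to check that $\phi_t$ kills $I_{n,k,\mu}$. It kills the ideal $J$ generated by the $e_j(B_q)$ for $j,q\ge1$ and the $x_i^k$ for $x_i\in B_0$. Modulo $J$ we have $\prod_{x_i\in B_q}(1+zx_i)=1$. It follows that $x_i^{\mu'_q}\in J$ for $x_i\in B_q$, and $\mu'_q\le k$.

Now let $Y$ omit $d$ variables. Let $U$ be the union of $B_0$ and the at most $d$ other blocks not contained in $Y$. Modulo $J$, the product $\prod_{x_i\in Y}(1+zx_i)$ equals the product over $Y\cap U$. Its degree in $z$ is therefore at most
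$$|U|-d\le n-|\mu|+\mu'_1+\dots+\mu'_d-d.$$
Hence every generator of $I_{n,k,\mu}$ lies in $J$.
\end{proof}

\begin{corollary}\label{cor:straighten}
If $u\notin X$, then in $R^K$ the element $m_{u,w}$ is a linear combination of the $m_{t,w}$ with $t\in X$ and $t<u$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:functional}, the $m_{t,w}$ with $t\in X$ are independent in $R^K$. By Proposition \ref{prop:count} and \eqref{eq:frob}, their number is the dimension of the $S_w$-invariants of $R^\QQ$. This is the rank of the lattice $R^{S_w}$, whose image in $R^K$ contains every $m_{u,w}$. So $m_{u,w}$ is a combination of them. If the largest $t$ that appears exceeded $u$, applying $\phi_t$ would show that its coefficient is zero.
\end{proof}

\subsection{An integral basis}

Order partitions of $n$ lexicographically. Let $R^K_{\ge\lambda}$ be the span in $R^K$ of the polynomials that are invariant under some Young subgroup whose block sizes form a partition $\ge\lambda$. Define $R^K_{>\lambda}$ likewise. These are submodules, and $R^K_{\ge(1^n)}=R^K$.

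We use the following observation twice. If a Young subgroup has distinct blocks of sizes $\lambda_1,\dots,\lambda_{r-1}$ and another block of size greater than $\lambda_r$, then its type is greater than $\lambda$.

\begin{lemma}\label{lem:garnir}
Let $w$ and $t$ have weight $\lambda$. If $t$ is not semistandard, then modulo $R^K_{>\lambda}$ the element $m_{t,w}$ is a combination of the $m_{u,w}$ with $u<t$.
\end{lemma}

\begin{proof}
This is a Garnir argument. Choose $r$ and $a$ that violate \eqref{eq:ss}. Let $D$ be the multiset of labels $\ge a$ in row $r$, and let $E$ be the multiset of labels $\le a$ in row $r+1$. Then $|D|+|E|>\lambda_r$.

Choose a set $Z$ consisting of $|D|$ variables from row $r$ of $w$ and $|E|$ variables from row $r+1$. Let $Q_Z$ be the sum of the monomials whose exponents on $Z$ form the multiset $D\cup E$, and whose other exponents in each row are the remaining labels of $t$ in that row. It is symmetric in $Z$ and in each of the rows $1,\dots,r-1$, so it lies in $R^K_{>\lambda}$.

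The sum $Q=\sum_ZQ_Z$ is $S_w$-invariant. A monomial with configuration $t$ occurs in it exactly once: $Z$ must consist of the variables with exponent $\ge a$ in row $r$ and those with exponent $\le a$ in row $r+1$. Any other configuration in $Q$ comes from exchanging some labels of $D$ with labels of $E$. After we cancel equal labels, the largest label that moves leaves row $r$. The largest bead whose multiplicity changes thus loses multiplicity, and the configuration is smaller than $t$.
\end{proof}

\begin{lemma}\label{lem:specht}
Let $\Psi:M^\lambda\to\ZZ[x_1,\dots,x_n]$ be $S_n$-equivariant, and let $\phi$ be a functional on $R^K$ that kills $R^K_{>\lambda}$. Then $v=\sum_w\phi(\Psi(w))\,w$ lies in $V^\lambda_K$.
\end{lemma}

\begin{proof}
James's kernel intersection theorem \cite[Corollary 17.18]{James} describes $V^\lambda_K$ over any field. It is the common kernel of the maps, for $r,j\ge1$, that send a tabloid to the sum of all words obtained by moving $j$ entries from row $r+1$ to row $r$. The coefficient of a word $w'$ in the image of $v$ is $\phi(\Psi(\sum w))$, where the sum is over the tabloids $w$ that lead to $w'$. This sum is $S_{w'}$-invariant, and $S_{w'}$ has type greater than $\lambda$. So the coefficient is zero.
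\end{proof}

\begin{proposition}\label{prop:basis}
The elements $f_{t,\{T\}}$, where $t\in X$ is semistandard of size $n$ and $T$ is standard of the same shape, are a $\ZZ$-basis of $R$. For every field $K$, those of shape $\ge\lambda$ span $R^K_{\ge\lambda}$.
\end{proposition}

\begin{proof}
Let $\phi$ be a functional on $R^K$ that kills $R^K_{>\lambda}$ but not $R^K_{\ge\lambda}$. Let $t$ be the least configuration of weight $\lambda$ such that $\phi(m_{t,w})\neq0$ for some $w$. Then $t\in X$ by Corollary \ref{cor:straighten}, and $t$ is semistandard by Lemma \ref{lem:garnir}. By Lemma \ref{lem:specht}, $\sum_w\phi(m_{t,w})w$ is a nonzero element of $V^\lambda_K$. It therefore involves some standard tabloid $\{T\}$. By Lemma \ref{lem:tri} and the minimality of $t$,
$$\phi(f_{t,\{T\}})=\phi(m_{t,\{T\}})\ne0.$$
Thus the listed elements of shape $\lambda$ span $R^K_{\ge\lambda}/R^K_{>\lambda}$, which proves the second claim.

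In particular the listed elements span $R^K$. By Proposition \ref{prop:count}, their number is $\sum_\lambda c_\lambda\operatorname{rank}V^\lambda=\operatorname{rank}R$. So they are a basis over every field, and hence over $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $N_{\ge\lambda}$ and $N_{>\lambda}$ be the $\ZZ$-spans of the basis elements of shape $\ge\lambda$ and $>\lambda$. They are the intersections of $R$ with $R^\QQ_{\ge\lambda}$ and $R^\QQ_{>\lambda}$, so they are graded submodules.

For semistandard $t\in X$ of shape $\lambda$, define the equivariant map $\Psi_t:M^\lambda\to N_{\ge\lambda}$ by $\Psi_t(w)=f_{t,w}$. Lemma \ref{lem:specht} with $K=\QQ$ shows that $\Psi_t$ sends $(V^\lambda)^\perp$ into $N_{>\lambda}$. By unitriangularity, $M^\lambda/(V^\lambda)^\perp$ is the dual lattice $(V^\lambda)^*$, and the standard tabloids are a basis of it. Proposition \ref{prop:basis} now shows that the maps $\Psi_t$ induce an isomorphism
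\begin{equation}\label{eq:section}
\bigoplus_t\,(V^\lambda)^*\;\cong\;N_{\ge\lambda}/N_{>\lambda}.
\end{equation}
There are $c_\lambda$ summands, and the one indexed by $t$ has degree equal to the sum of the labels of $t$. This gives the filtration.

By Lemma \ref{lem:index}, the members of $\C_{n,k,\mu}$ are exactly the elements
$$\Psi_t(v_T)=F_T[\bar t\,]\,e_1^{i_1}\cdots e_n^{i_n}$$
with $T$ standard. In \eqref{eq:section}, this element corresponds to the functional $\langle v_T,\cdot\rangle$ in the summand indexed by $t$. So the matrix expressing $\C_{n,k,\mu}$ in the basis of Proposition \ref{prop:basis} is block triangular, with one diagonal block for each $t$. That block represents the natural map $V^\lambda\to(V^\lambda)^*$, so its determinant is $\pm\det G_\lambda\neq 0$.
\end{proof}

Since each $\Psi_t$ is equivariant, $\C_{n,k,\mu}$ is a higher Specht basis of $R^K$ whenever it is a basis.

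\section{The range of the semistandard construction}\label{sec:ssyt}

We now compare $\B_{n,k,\mu}$ with $\C_{n,k,\mu}$. Part (a) of the next lemma, and the computation in Lemma \ref{lem:three}, appear in \cite{CGH}. We include the short proofs.

\begin{lemma}\label{lem:greedy}
Let $S$ be semistandard with partition content.
\begin{enumerate}
\item[(a)] At each letter $j$, the beads of the strands that reach $j$ weakly decrease from the first strand to the last.
\item[(b)] Add a single new largest letter to $S$ in row $r$. This adds to $\cw(S)$ the bead of row $r$ in $[t^*,t^*+g]$, where $t^*$ is the largest bead of $\cw(S)$, or $0$ if $S$ is empty. In particular it appends $r$ to the row word.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), induct on $j$. A strand at bead $t$ moves to the largest bead of $[t,t+g]$ whose row contains an unused $j+1$. A later strand moves to a bead $t'\le t+g$ in one of these rows, and the bead of that row in $[t,t+g]$ is at least $t'$.

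By (a), the first strand ends at $t^*$. The new letter extends that strand and affects no other, which gives (b).
\end{proof}

In (b), if the old configuration is semistandard and the new shape is a partition, then the new configuration is semistandard. Below, $s_{rj}$ is the number of letters $j$ in row $r$ of $S$.

\begin{lemma}\label{lem:three}
Let $S$ have shape $\lambda$ and partition content $(\nu_1,\nu_2,\nu_3)$, with zero parts allowed. All labels in row $3$ are $2$, and all labels in row $2$ are $1$. The labels in row $1$ are $0$, except on $\min(s_{13},\,s_{22}-s_{33})$ letters $3$, which have label $1$. The configuration $\cw(S)$ is semistandard, and together with $\nu$ it determines $S$.
\end{lemma}

\begin{proof}
The first $s_{22}$ strands have their $2$ in row $2$. Of these, the first $s_{33}$ take the $3$s in row $3$. The others, if they continue, take $3$s in row $1$ while any remain and then $3$s in row $2$, always with label $1$. The later strands take $3$s in row $2$ with label $1$, and then $3$s in row $1$ with label $0$. This gives the stated labels. Each cell of row $2$ lies above a letter $1$ or $2$, whose label is $0$, so the filling is semistandard.

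We have $s_{33}=\lambda_3$ and $s_{13}=\nu_3-\lambda_3-\lambda_2+s_{22}$. So the number of labels $1$ in row $1$ is $s_{22}-\lambda_3-\max(0,\lambda_2-\nu_3)$. This determines $s_{22}$, and hence $S$.
\end{proof}

\subsection{The basis property}

\begin{proof}[Proof of Theorem \ref{thm:range}(a)]
Suppose $\mu_4\le1$, and first let $S$ have content $\mu$. By Lemma \ref{lem:greedy}(b), the letters $4,5,\dots$ give the largest beads of $\cw(S)$, in order. Together with Lemma \ref{lem:three}, this shows that $\cw(S)$ is semistandard and determines $S$. The strands are chains, so $\cw(S)\in X(k,\mu)$.

The part of $\ch X(k,\mu)$ of degree $|\mu|$ is $h_\mu$. So the semistandard members of $X(k,\mu)$ of any given shape of size $|\mu|$ are equinumerous with the semistandard tableaux of that shape and content $\mu$. Hence the configurations $\cw(S)$ are, without repetition, those of the $\mu$-admissible standard tableaux with $|\mu|$ cells.

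Now add $n-|\mu|$ further letters, one at a time. By Lemma \ref{lem:greedy}(b), this has the same effect on the configuration of $S$ as on that of the corresponding standard tableau. Therefore $\B_{n,k,\mu}=\C_{n,k,\mu}$, which is a higher Specht basis over $\QQ$ by Theorem \ref{thm:index}.

Suppose instead that $\mu_4\ge2$. We extend Example \ref{ex:2222} to content $(\mu,1^{n-|\mu|})$. Let $S$ have second row $2\,4$ and third row $4$. Let $S'$ have second row $3\,3$ and third row $4$. In both tableaux, all other letters go in row $1$. The first two strands are as follows, and all later strands stay in row $1$ with label $0$.
$$\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{S}&\multicolumn{2}{c}{S'}\\
\text{strand}&\text{rows}&\text{labels}&\text{rows}&\text{labels}\\\hline
1&1,2,1,2,1,\dots&0,1,1,2,2,\dots&1,1,2,3,1,\dots&0,0,1,2,2,\dots\\
2&1,1,1,3,1,\dots&0,0,0,1,1,\dots&1,1,2,1,1,\dots&0,0,1,1,1,\dots
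\end{array}$$
So $\cw(S)$ and $\cw(S')$ have the same labels in row $1$. Their rows $2$ and $3$ are $\{1,2\},\{1\}$ and $\{1,1\},\{2\}$ respectively.

For any $T$, the sum of the two orbit sums is therefore symmetric in the three variables of rows $2$ and $3$. Two of these variables share a column, so antisymmetrizing gives
\begin{equation}\label{eq:relation}
F_T^S+F_T^{S'}=0\quad\text{in }\ZZ[x_1,\dots,x_n].
\end{equation}
Both polynomials belong to $\B_{n,k,\mu}$, since $d(S)=d(S')=2<k$. So the family is linearly dependent over every field.
\end{proof}

\subsection{Nonvanishing}

\begin{lemma}\label{lem:swap}
Suppose that exchanging $z\ge0$ labels $1$ in row $3$ of a filling $A$ with $z$ labels $2$ in row $2$, and then sorting the rows, gives a semistandard filling $A'$. Then $F_T[A]\ne0$.
\end{lemma}

\begin{proof}
The coefficient of $\xx_T^{A'}$ in $F_T[A]$ is the sum of the signs of the column permutations that give $A'$ the row contents of $A$. For $a\neq1$, the labels $\le a$ are distributed among the rows in the same way in $A$ and in $A'$. In $A'$ they occupy the lowest cells of their columns, so such a permutation must preserve the set of cells that hold them. It can therefore only swap $1$ and $2$ within some columns.

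A swap in rows $1$ and $2$ would reduce the number of $1$s in row $1$, which is the same in $A$ and $A'$. So there are exactly $z$ swaps, all in rows $2$ and $3$, and the sign is always $(-1)^z$. Such a permutation exists, because $A'$ has at least $z$ labels $2$ in row $3$, each lying above a $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(b)]
Suppose $\mu_5\ge2$. We adapt the example of \cite{CH}. Let $S$ have second row $2\,3\,5$, third row $3$ and fourth row $5$, with all other letters in row $1$. Its first two strands begin in rows $1,2,3,1,2$ and $1,1,2,1,4$. Rows $3$ and $4$ are thus single cells, both with label $2$, and so $F_T^S=0$. Since $d(S)=3<k$, this polynomial belongs to $\B_{n,k,\mu}$.

Now suppose $\mu_5\le1$. We verify the hypothesis of Lemma \ref{lem:swap} for $A=\cw(S)$. First consider only the letters $1,\dots,4$ of $S$, and let $\lambda$ be their shape.

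By Lemma \ref{lem:three}, the strands that reach a $3$ fall into four types, according to the row and label of that $3$. By Lemma \ref{lem:greedy}(a), they choose their $4$s in the order I, II, III, IV. Since $s_{44}\le s_{33}$, the $4$s in row $4$ all go to strands of type I and have label $3$. The other $4$s are labelled as follows.
$$\begin{array}{c|c|ccc}
&&\multicolumn{3}{c}{\text{label of a $4$ in}}\\
\text{type}&\text{(row, label) of the }3&\text{row }1&\text{row }2&\text{row }3\\\hline
\mathrm{I}&(3,2)&2&2&2\\
\mathrm{II}&(1,1)&1&2&2\\
\mathrm{III}&(2,1)&1&1&2\\
\mathrm{IV}&(1,0)&0&1&1
\end{array}$$
Let $N_{\mathrm{II}},N_{\mathrm{III}},N_{\mathrm{IV}}$ count the strands of the last three types. Then
$$N_{\mathrm{II}}=\min(s_{13},s_{22}-s_{33}),\qquad N_{\mathrm{III}}=s_{23},\qquad N_{\mathrm{IV}}=s_{13}-N_{\mathrm{II}}.$$
Let $n_{ra}$ be the number of labels $a$ in row $r$, and put $z=n_{31}$. We claim that
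\begin{equation}\label{eq:two}
z\le n_{22}\qquad\text{and}\qquad n_{21}+z\le n_{10}.
\end{equation}

For the first inequality, suppose $z>0$, so that a strand of type IV takes a $4$ in row $3$. Every strand of type II or III comes earlier and finds a $4$ available in row $3$. It therefore takes a $4$ in row $2$ or $3$, with label $2$. Hence $s_{34}\ge z+N_{\mathrm{II}}+N_{\mathrm{III}}-n_{22}$. On the other hand, $N_{\mathrm{IV}}>0$ gives $N_{\mathrm{II}}=s_{22}-s_{33}$. Column strictness then gives
$$s_{34}\le s_{22}+s_{23}-s_{33}=N_{\mathrm{II}}+N_{\mathrm{III}},$$
so $z\le n_{22}$.

For the second inequality, note that $n_{10}\ge s_{11}+s_{12}+N_{\mathrm{IV}}$. If no strand of type III takes a $4$ in row $2$, then
$$n_{21}+z\le s_{22}+s_{23}+N_{\mathrm{IV}}\le s_{11}+s_{12}+N_{\mathrm{IV}}.$$
If one does, then the $4$s in row $3$ have already been used up, so $z=0$. Moreover, every strand of type II has taken a $4$ in row $2$, with label $2$. So
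$$n_{21}\le\lambda_2-N_{\mathrm{II}}\le s_{11}+s_{12}+s_{13}-N_{\mathrm{II}}=s_{11}+s_{12}+N_{\mathrm{IV}}.$$
This proves \eqref{eq:two}.

By \eqref{eq:two} we can make the exchange of Lemma \ref{lem:swap}, after which the $1$s in row $2$ lie above $0$s. Row $3$ then consists of $2$s, and row $4$ consists of $3$s. Cells of rows $2$ and $3$ lie above letters at most $3$, so $\lambda_2\le n_{10}+n_{11}$ and $\lambda_3\le n_{21}$. The exchanged filling is therefore semistandard.

The exchange does not increase the largest bead. By Lemma \ref{lem:greedy}(b), restoring the letters $5,6,\dots$ appends their rows to the row word, so the filling stays semistandard. Lemma \ref{lem:swap} gives $F_T^S\ne0$, and multiplying by the $e_j$ keeps the polynomial nonzero.
\end{proof}

\section{Higher Specht bases in positive characteristic}\label{sec:p}

Let $K$ have characteristic $p>0$. Call $\lambda$ \defn{good} if any two hook lengths in the same column of $\lambda$ have the same $p$-adic valuation. By Carter's criterion, proved by James and Murphy \cite{JamesCarter,JM}, we have $p\nmid\det G_\lambda$ if and only if $\lambda$ is good.

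We also need the following standard facts.
\begin{itemize}
\item If $\lambda$ is $p$-regular, then $V^\lambda_K$ has a unique maximal submodule, namely the radical of its bilinear form. The quotient $D^\lambda$ is self-dual and occurs exactly once in $V^\lambda_K$. Every composition factor $D^\rho$ of any $V^\kappa_K$ satisfies $\rho\trianglerighteq\kappa$ \cite[\S\S4, 11, 12]{James}.
\item If $p$ is odd, then Specht modules are indecomposable \cite[Corollary 13.18]{James}.
\item Let $\nu^{\mathrm{reg}}$ be obtained by sliding the cells $(r,c)$ of $\nu$ to the lowest possible rows along the lines on which $r+(p-1)c$ is constant. Then $D^{\nu^{\mathrm{reg}}}$ occurs in $V^\nu_K$, and every composition factor $D^\rho$ satisfies $\rho\trianglerighteq\nu^{\mathrm{reg}}$ \cite{JamesReg}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Say that $\lambda$ \defn{occurs} if $c_\lambda>0$. By Theorem \ref{thm:index}, $\C_{n,k,\mu}$ is a basis of $R^K$ if and only if every occurring shape is good. The statement about $\B_{n,k,\mu}$ will follow from Theorem \ref{thm:range}(a) and \eqref{eq:relation}.

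A shape occurs exactly when it dominates the decreasing rearrangement of some $\beta$ in \eqref{eq:frob}. Hence the least first part of an occurring shape is $n-b$. Also $(n-j,j)$ occurs for every $j\le b'$, where $b'=\min(b,\lfloor n/2\rfloor)$. If $b=0$, then only $(n)$ occurs and (i) is vacuous, so assume $b\ge1$.

\medskip\noindent\emph{Sufficiency.}
Assume (i). If $n-2b+2\le2$, then $p>n$ and every shape is good. Otherwise $p$ divides none of $2b-1$ consecutive integers, so $p>b$. In an occurring shape $\lambda$, the hook lengths above row $1$ are at most $b$. Those in the first $\lambda_2$ cells of row $1$ lie between $\lambda_1-\lambda_2+2\ge n-2b+2$ and $n$. None of these is divisible by $p$, so $\lambda$ is good.

Under (ii), the occurring shapes are $(n)$, $(n-1,1)$ and $(n-2,2)$. Their columns of length two have hook lengths $(n,1)$, $(n-1,2)$ and $(n-2,1)$, so all three shapes are good.

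\medskip\noindent\emph{Necessity.}
Column $j$ of $(n-j,j)$ has hook lengths $(n-2j+2,\,1)$. If $j\ge2$, then column $j-1$ has hook lengths $(n-2j+3,\,2)$.

Let $p$ be odd, and suppose only that the occurring two-row shapes are good. Then $p$ divides none of $n-2b'+2,\dots,n$. If $b'=b$, this is (i). Otherwise the list includes $3,\dots,n$, and (i) again follows.

Let $p=2$, and suppose that all occurring shapes are good. Taking $j=1$ shows that $n$ is odd, which is (i) when $b=1$. Suppose $b\ge2$. Then $n\neq3$, since otherwise $(1^3)$ would occur, and this shape is not good. So $n\ge5$, and $j=2$ gives $n\equiv3\pmod 4$ and thus $n\ge7$. If $b\ge3$, then $j=3$ would give $n\equiv1\pmod4$. Therefore $b=2$, which forces $k\ge2$ and $\mu_1=n-2$. The shape $(n-2,1,1)$ is not good, and it occurs when $k\ge3$ and $\mu_2\le1$. This leaves (ii).

\medskip\noindent\emph{Nonexistence for odd $p$.}
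Suppose $p$ is odd and (i) fails. By the previous step, some occurring shape $\lambda=(n-j,j)$ with $j \ge 1$ is not good. It is $p$-regular, so $V^\lambda_K$ is reducible. Then $D^\lambda$ is not a submodule of $V^\lambda_K$, because it occurs only once and lies outside the unique maximal submodule. Dually, $D^\lambda$ is not a quotient of $(V^\lambda_K)^*$.

Let $W$ be the degree $j$ part of $R^K$. The filling with $n-j$ labels $0$ in row $1$ and $j$ labels $1$ in row $2$ lies in $X(k,\mu)$, since $k\ge2$ and $\mu_1\le n-j$. Every other semistandard filling with label sum $j$ has first row longer than $n-j$. By \eqref{eq:section}, $W$ maps onto $(V^\lambda_K)^*$, and all composition factors $D^\rho$ of the kernel have $\rho>\lambda$. So $D^\lambda$ is a composition factor of $W$ but not a quotient of $W$, and every composition factor $D^\rho$ of $W$ has $\rho\ge\lambda$.

If $R^K$ were a direct sum of Specht modules, then so would be $W$, by the Krull--Schmidt theorem. Some summand $V^\nu_K$ of $W$ would contain $D^\lambda$ as a composition factor. Then $\lambda\trianglerighteq\nu^{\mathrm{reg}}\ge\lambda$, so $\nu^{\mathrm{reg}}=\lambda$.

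For odd $p$, the cell $(3,1)$ can slide only to $(1,2)$, and only when $p=3$. Since $\lambda$ has two rows, either $\nu$ has at most two rows and equals $\lambda$, or $\nu=(1^n)$ and $V^\nu_K$ is one-dimensional. In both cases $D^\lambda$ is a quotient of $V^\nu_K$, and hence of $W$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Allen} E. E. Allen, Bitableaux bases for some Garsia--Haiman modules and other related modules, \emph{Electron. J. Combin.} 9 (2002), R36.
\bibitem{ATY} S. Ariki, T. Terasoma and H.-F. Yamada, Higher Specht polynomials, \emph{Hiroshima Math. J.} 27 (1997), 177--188.
\bibitem{BMP} J. Blasiak, J. Morse and A. Pun, Demazure crystals and the Schur positivity of Catalan functions, arXiv:2007.04952.
\bibitem{BS} D. Bump and A. Schilling, \emph{Crystal Bases: Representations and Combinatorics}, World Scientific, 2017.
\bibitem{CC} E. Carlsson and R. Chou, A descent basis for the Garsia--Procesi module, arXiv:2403.16278.
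\bibitem{CGH} R. Chou, M. Gillespie and M. Hanada, Nonvanishing higher Specht polynomials and a construction for three row and hook shape Garsia--Procesi modules, arXiv:2609.12255.
\bibitem{CH} R. Chou and M. Hanada, Representation theoretic bases for the $\Delta$-Springer module, arXiv:2509.24252.
\bibitem{GP} A. M. Garsia and C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} 94 (1992), 82--138.
\bibitem{GR} M. Gillespie and B. Rhoades, Higher Specht bases for generalizations of the coinvariant ring, arXiv:2005.02110.
\bibitem{Griffin} S. T. Griffin, Ordered set partitions, Garsia--Procesi modules, and rank varieties, \emph{Trans. Amer. Math. Soc.} 374 (2021), 2609--2660.
\bibitem{GLW} S. T. Griffin, J. Levinson and A. Woo, Springer fibers and the Delta Conjecture at $t=0$, arXiv:2109.00639.
\bibitem{HRS} J. Haglund, B. Rhoades and M. Shimozono, Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture, \emph{Adv. Math.} 329 (2018), 851--915.
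\bibitem{Hanada} M. Hanada, A charge monomial basis of the Garsia--Procesi ring, arXiv:2410.15514.
\bibitem{JamesReg} G. D. James, On the decomposition matrices of the symmetric groups II, \emph{J. Algebra} 43 (1976), 45--54.
\bibitem{JamesCarter} G. D. James, On a conjecture of Carter concerning irreducible Specht modules, \emph{Math. Proc. Cambridge Philos. Soc.} 83 (1978), 11--17.
\bibitem{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem{JM} G. D. James and G. E. Murphy, The determinant of the Gram matrix for a Specht module, \emph{J. Algebra} 59 (1979), 222--235.
\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Sur une conjecture de H. O. Foulkes, \emph{C. R. Acad. Sci. Paris} 286 (1978), A323--A324.
\bibitem{Murphy} G. E. Murphy, The representations of Hecke algebras of type $A_n$, \emph{J. Algebra} 173 (1995), 97--121.
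\bibitem{Zemel} S. Zemel, Generalized higher Specht polynomials and homogeneous representations of symmetric groups, arXiv:2505.07098.
\end{thebibliography}

\end{document}
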